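\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\tla}{\tilde\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}{a_\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Inelastic solitons of gKdV equations in the full range]{Inelasticity of slowly varying gKdV solitons in the full range: the reflection threshold and the case without drift}
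\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q53; Secondary 35C08, 37K40}
\keywords{gKdV equations, slowly varying medium, inelasticity, reflection threshold}

\begin{document}
\begin{abstract}
We consider the solution of
$$u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0,\qquad m=2,3,4,$$
which is a pure soliton as $t\to-\infty$, where $a$ increases from $1$ to $2$ and $\ve$ is small. Mu\~noz proved that the $H^1$ defect left by the interaction lies between $\ve^{1+\delta}$ and $\ve^{1/2}$, provided $0<\la<1$ and $\la$ differs from the value $\tla$ which formally separates refraction from reflection. The cases $\la=\tla$ and $\la=0$ were left open.

We prove that the interaction is inelastic for every $0\le\la<1$. Radiation displaces the threshold: there is exactly one critical value $\la_\ve=\tla+\beta\ve+O(\ve^2)$, with $\beta>0$ explicit. The soliton is refracted for $\la<\la_\ve$, is reflected for $\la>\la_\ve$, and escapes with zero limiting velocity for $\la=\la_\ve$. We find the defect to leading order, uniformly across this transition. For $\la=0$ the soliton persists for all time, and the defect is bounded below by a multiple of $\ve^{1/2}$ if $m=2,4$, and of $\ve^{3/2}$ if $m=3$.
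\end{abstract}
\maketitle

\section{Introduction and Main Results}

This paper concerns the long time behavior of a soliton for the equation
\begin{equation}\label{eq}
u_t+(u_{xx}-\la u+a(\ve x)u^m)_x=0\quad\hbox{in }\R_t\times\R_x,\qquad m=2,3,4,
\end{equation}
where $0\le\la<1$ and $\ve>0$ is small. If $a$ is a constant $b$, then \eqref{eq} has the solitons $R_{c,b}(x-(c-\la)t)$, $c>0$, where
$$R_{c,b}:=b^{-\frac1{m-1}}Q_c,\qquad Q_c(y):=c^{\frac1{m-1}}Q(\sqrt c\,y),$$
and $Q$ is the positive even $H^1$ solution of $Q''-Q+Q^m=0$.

In a slowly varying medium the soliton adjusts its parameters and leaves behind a low, wide shelf. This was found by formal methods in \cite{KN,KM,Gr}. For related models, Dejak--Sigal \cite{DS} and Holmer \cite{H} justified the motion of the soliton on long bounded time intervals. The global dynamics of \eqref{eq} were studied by Mu\~noz \cite{Mu1,Mu2,Mu3}, whose setting we adopt.

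\subsection*{Setting and hypotheses on $a(\cdot)$}
We assume that $a\in C^3(\R)$ increases from $a(-\infty)=1$ to $a(+\infty)=2$, and that for some $K,\gamma>0$,
\begin{equation}\label{hyp}
a'>0,\qquad |a^{(j)}(r)|\le Ke^{-\gamma|r|}\quad(j=1,2,3),\qquad |(a^{1/m})'''|\le K(a^{1/m})'.
\end{equation}
A solution $u\in C(\R,H^1)$ is called \emph{incoming} if $\|u(t)-Q(\cdot-(1-\la)t)\|_{H^1}$ tends to zero exponentially as $t\to-\infty$. For each fixed $\la\in[0,1)$ and small $\ve$, such a solution is constructed in \cite{Mu1}; see also \cite[Theorem 1.1]{Mu3} and the estimate following it.

\subsection*{Description of the dynamics}
Put $\la_0:=\frac{5-m}{m+3}$ and $\theta:=\frac1{m-1}-\frac14$, and let $\tla\in(\la_0,1)$ solve
$$\tla\Big(\frac{1-\la_0}{\tla-\la_0}\Big)^{1-\la_0}=2^{\frac4{m+3}}.$$
The profile $R_{c,b}$ has the energy of the incoming soliton, and $s$ times its mass, exactly when
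$$c=C_\la(s):=\frac1{\la_0}\Big(\la-\frac{\la-\la_0}s\Big),\qquad b=B_\la(s):=C_\la(s)^{\frac{5-m}4}s^{-\frac{m-1}2}.$$
Let $s$ decrease from $1$. If $\la\le\tla$, then $B_\la$ increases and reaches $2$ at a point $s_\infty(\la)$. If $\la>\tla$, then $B_\la$ rises to a maximum smaller than $2$ and returns to $1$, at a point again denoted $s_\infty(\la)$. We set $c_\infty:=C_\la(s_\infty)$. At the threshold,
$$c_\infty=\tla,\qquad \tilde s:=s_\infty(\tla)=2^{-\frac2{m-1}}\tla^{2\theta}.$$

We say that $u$ has an \emph{outgoing soliton} with parameters $c^+>0$, $b^+\in\{1,2\}$ if there are $\al>0$ and a $C^1$ function $\rho$ such that, as $t\to+\infty$,
$$a(\ve\rho(t))\to b^+,\qquad \dot\rho(t)\to c^+-\la,\qquad \|e^{\al(x-\rho(t))}w^+(t)\|_{L^2}\to0,$$
where
$$w^+(t):=u(t)-R_{c^+,b^+}(\cdot-\rho(t))$$
is the \emph{defect}. Thus $\rho\to+\infty$ if $b^+=2$, and $\rho\to-\infty$ if $b^+=1$. Local convergence determines $c^+$, and $\rho$ up to $o(1)$. So $w^+$ agrees, up to $o(1)$ in $H^1$, with the defect in the following result.

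\begin{thm}[Mu\~noz \cite{Mu1,Mu2,Mu3}]\label{old}
Fix $0<\la<1$, $\la\ne\tla$, and $\delta>0$. For small $\ve$ the soliton is refracted if $\la<\tla$ and reflected if $\la>\tla$, and
$$K^{-1}\ve^{1+\delta}\le\liminf_{t\to+\infty}\|w^+(t)\|_{H^1}\le\limsup_{t\to+\infty}\|w^+(t)\|_{H^1}\le K\ve^{1/2}.$$
\end{thm}

The lower bound is the main theorem of \cite{Mu3}, and its proof develops an idea of Martel and Merle \cite{MM}. Both excluded values of $\la$ are posed there as open problems. For $\la=\tla$ the fate of the soliton was unknown; it is suggested in \cite{Mu2} that it comes almost to rest. For $\la=0$ and $m=2,4$, even its stability for large times is left open in \cite{Mu1}.

\subsection*{Main results}
Let $g:=a'\circ a^{-1}$ on $(1,2)$ and $g:=0$ elsewhere. Define
\begin{equation}\label{D}
D(\la,s):=\frac{(m+3)(\int Q)^2}{4(5-m)^2}\int_s^1\frac{(3\la_0C_\la-\la)^2}{C_\la^{5/2}}\,\frac{g(B_\la)}{B_\la}\,ds',\qquad D(\la):=D(\la,s_\infty(\la)).
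\end{equation}
Then $D(\la)>0$, because $C_\la$ is strictly monotone unless $\la=\la_0$, in which case $C_\la\equiv1$.

\begin{thm}[The range $0<\la<1$ and the threshold]\label{T1}
Let $m\in\{2,3,4\}$ and let $\cJ\subset(0,1)$ be a compact interval with $\tla$ in its interior. There are $K,\ve_0>0$ such that for $0<\ve<\ve_0$ there is a number $\la_\ve$ with
$$|\la_\ve-\tla-\beta\ve|\le K\ve^2,\qquad \beta:=\frac{\tla D(\tla)}{(1-\tilde s)\int Q^2}>0,$$
and the following properties. For every $\la\in\cJ$ an incoming solution exists, and every incoming solution has an outgoing soliton.
\begin{enumerate}
\item \emph{Trichotomy.} If $\la<\la_\ve$, then $b^+=2$ and $c^+>\la$. If $\la=\la_\ve$, then $b^+=2$ and $c^+=\la$. If $\la>\la_\ve$, then $b^+=1$ and $c^+<\la$.
\item \emph{Defect.} Let $D_*:=D(\tla)$ if $\tla\le\la\le\la_\ve$, and $D_*:=D(\la)$ otherwise. Then
$$\limsup_{t\to+\infty}\Big(\big|\|w^+(t)\|_{L^2}^2-\ve D_*\big|+\|w^+_x(t)\|_{L^2}^2\Big)\le K\ve^{5/3}.$$
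\item \emph{The case $\la=\tla$.} The soliton is refracted, with limiting velocity
$$c^+-\tla=\tla\Big(\frac{D(\tla)}{\theta\tilde s\int Q^2}\Big)^{1/2}\ve^{1/2}+O(\ve).$$
\end{enumerate}
\end{thm}

\begin{thm}[The case $\la=0$]\label{T2}
Let $\la=0$. There are $K,\ve_0>0$ such that for $0<\ve<\ve_0$ every incoming solution has an outgoing soliton with $b^+=2$ and $|c^+-2^{4/(m+3)}|\le K\ve^2$. Moreover, for all large $t$,
\begin{align*}
\|w^+(t)\|_{L^2}&\ge K^{-1}\ve^{1/2}&&\hbox{if }m=2,\\
K^{-1}\ve^{3/2}\le\|w^+(t)\|_{H^1}&\le K\ve^{1/2}&&\hbox{if }m=3,\\
\big|\|w^+(t)\|_{H^1}^2-\ve D(0)\big|&\le K\ve^{6/5}&&\hbox{if }m=4.
\end{align*}
\end{thm}

\begin{rem}
The interaction is therefore inelastic for all $0\le\la<1$, and the defect is at least of order $\ve^{1/2}$ unless $(m,\la)=(3,0)$. We do not determine the true order in that case. Nor do we prove an upper bound for all time when $(m,\la)=(2,0)$.
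\end{rem}

\begin{rem}
The slow escape suggested in \cite{Mu2} does occur, but at $\la_\ve$ and not at $\tla$. Since $D(\tla+0)>D(\tla)$, the defect jumps when $\la$ crosses $\la_\ve$.
\end{rem}

\subsection*{Ideas of the proof}
Near the threshold the duration of the interaction has no a priori bound. We therefore estimate all errors pointwise in time by the slope $\eta(t)=\ve a'(\ve\rho(t))$ seen by the soliton, using the exponential weights of Pego and Weinstein \cite{PW}. (See \cite{WH} for another use of these weights with large changes of amplitude.) The mass of the soliton decreases at a rate comparable to $\eta$, so $\eta$ is integrable, and this mass can replace time as a variable. The shelf carries away positive energy, which displaces the threshold. A Lipschitz estimate of Lyapunov--Perron type shows that the orbits are ordered in $\la$, and this makes $\la_\ve$ unique.

If $\la=0$ the shelf does not drift out of the inhomogeneous region, and it has to be controlled there for all time. For $m=3$ we show that it has positive energy. For $m=2$ its energy is negative; we prove a maximum principle which keeps its Lax operator above $-K\ve$, and the Miura map turns this into a lower bound on the mass. For $m=4$ we prove dispersive decay by the method of Hayashi and Naumkin \cite{HN}; see \cite{Miz,GPR} for scattering behind a soliton with constant coefficients.

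Section \ref{S2} collects the tools and Section \ref{S3} describes the interaction. Theorem \ref{T1} is proved in Section \ref{S4}. Sections \ref{S5}, \ref{S6} and \ref{S7} prove Theorem \ref{T2} for $m=3$, $2$ and $4$.

\smallskip\noindent{\bf Notation.}
We write $\av(x)=a(\ve x)$, $M_0=\frac12\int Q^2$, and $\|\cdot\|$, $\ip\cdot\cdot$ for the $L^2$ norm and pairing. Constants $K$ do not depend on $\ve$, on time, or on $\la\in\cJ\cup\{0\}$. The scaling $c$ ranges in a compact interval $\cC\subset(0,\infty)$ containing $[\frac12,2]$, fixed in Section \ref{S4}. We set $\gamma_0=\frac12\sqrt{\min\cC}$ and fix a small $\al\le\gamma_0/100$. Finally,
$$\|v\|_{X_\al^j}:=\|e^{\al y}v\|_{H^j},\qquad X^j:=X^j_\al,\qquad X:=X^0,\qquad X_\al:=X^0_\al,\qquad \|v\|_\loc:=\|e^{-2\al|y|}v\|.$$

\section{Preliminaries}\label{S2}

\subsection{The potential and the Cauchy problem}
The logarithmic derivative $p$ of $(a^{1/m})'$ satisfies $p'\le K-p^2$ on $\R$. Hence $p^2\le K$, since otherwise $p$ would blow up in one direction. It follows that
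\begin{equation}\label{har}
|a''|+|a'''|\le Ka',\qquad a'(r+r')\le e^{K|r'|}a'(r),\qquad g\hbox{ is Lipschitz on }\R.
\end{equation}

By \cite[Section 2]{Mu1}, equation \eqref{eq} is well posed in $H^1$, globally for positive times, and
$$E[u]:=\int\Big(\frac12u_x^2+\frac\la2u^2-\frac{\av u^{m+1}}{m+1}\Big)\ \hbox{ is constant},\qquad \frac d{dt}\frac12\int u^2=-\frac1{m+1}\int\av'u^{m+1}.$$
The local theory, which is that of \cite{KPV}, also bounds $\int_t^{t+1}\|u_x\|_{L^\infty}$ in terms of $\|u(t)\|_{H^1}$. Weighted identities are justified as usual, by regularizing the data and truncating the weights.

If $z_t+(z_{xx}-\la z+\av z^m)_x=\cF$, then Kato's identity \cite{Ka} reads
\begin{equation}\label{kato}
\frac d{dt}\int\omega z^2=-3\int\omega_xz_x^2+\int(\omega_t-\la\omega_x+\omega_{xxx})z^2+\frac2{m+1}\int(m\omega_x\av-\omega\av')z^{m+1}+2\int\omega z\cF.
\end{equation}
In particular, $H^1\cap X_\al$ is preserved forward in time. Similarly, let $r\in L^\infty_{\loc}(X)$ solve $r_t+r_{yyy}=(Vr)_y+F$, with $V$ bounded and $F\in L^2_\loc(X^{-1})$. Mollifying $e^{\al y}r$ shows that $r\in C(X)$ and
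\begin{equation}\label{smooth}
\frac d{dt}\|r\|_X^2+\al\|r_y\|_X^2\le K(\|r\|_X^2+\|F\|_{X^{-1}}^2).
\end{equation}

\subsection{Solitons and the first correction}
Let $R=R_{c,b}$ and $\cL=\cL_c=-\pa_y^2+c-mbR^{m-1}$. The kernel of $\cL$ is spanned by $R'$, and $\cL\pa_cR=-R$, $\cL\pa_bR=R^m$. By scaling and the Pohozaev identities, the mass, the potential term and the energy of $R$ in the constant medium $b$ are
$$\mu:=\frac12\int R^2=M_0s,\qquad P:=\frac1{m+1}\int R^{m+1}=\frac{4c\mu}{(m+3)b},\qquad \cE(c,b):=\mu(\la-\la_0c),$$
where $s:=b^{-2/(m-1)}c^{2\theta}$. We write $\cE_0:=\cE(1,1)$. Note that
\begin{equation}\label{dE}
\pa_c\cE=-(c-\la)\pa_c\mu,\qquad \pa_c\mu=2\theta\mu/c>0.
\end{equation}
Set
$$f:=\frac{4c(\la_0c-\la)}{(5-m)b},\qquad H:=f\pa_cR+(c-\la)\pa_bR,\qquad h:=\frac{3\la_0c-\la}{(5-m)bc}\int R.$$
Differentiating $\mu$ and $\int R=(s/\sqrt c)^{1/2}\int Q$ in $c$ and $b$ gives
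\begin{equation}\label{Hid}
\ip HR=-P,\qquad \int H=-ch.
\end{equation}
The next correction is the one introduced in \cite{Mu1,Mu2}.

\begin{lem}\label{LA}
There are a number $\sigma_0$ and a bounded smooth function $A$, both smooth in $(c,b,\la)$, such that
\begin{equation}\label{Aeq}
(\cL A)'=H-\sigma_0R'+(yR^m)',\qquad \ip AR=\ip A{yR}=0.
\end{equation}
The functions $A-h\mathbf 1_{y<0}$ and $A^{(j)}$, $j\ge1$, and their derivatives in the parameters, are $O(e^{-\gamma_0|y|})$. Moreover,
\begin{gather}
G_0:=\Big\langle myR^{m-1}A+\tfrac{m(m-1)}2bR^{m-2}A^2-\sigma_0A,R'\Big\rangle+\ip AH=-\tfrac12ch^2-\ip A{R^m},\label{id1}\\
(c-\la)\ip A{R^m}-\sigma_0P=-\tfrac12c^2h^2.\label{id2}
\end{gather}
\end{lem}

\begin{proof}
Let $H_1=-\int_y^\infty H$, which tends to $ch$ at $-\infty$. We must solve
\begin{equation}\label{Aeq2}
\cL A=H_1+yR^m-\sigma_0R.
\end{equation}
The right side is orthogonal to $R'$, since $\ip{H_1}{R'}=P=-\ip{yR^m}{R'}$. Subtract from $A$ a smooth step equal to $h$ near $-\infty$ and to $0$ near $+\infty$. The remaining equation has an exponentially decaying right side orthogonal to $R'$, so it has an exponentially decaying solution. Changing $\sigma_0$ adds a multiple of $\pa_cR$ to $A$, and any multiple of $R'$ may be added. This yields the two orthogonality conditions.

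We have $\int A(\cL A)'=-\frac12ch^2-\frac12\int(mbR^{m-1})'A^2$. So multiplying \eqref{Aeq} by $A$ gives \eqref{id1}. Multiplying \eqref{Aeq2} by the even function $H$ gives \eqref{id2}, because $\int H_1H=-\frac12c^2h^2$ and $\cL H=-fR+(c-\la)R^m$.
\end{proof}

\subsection{A linear estimate}
We use the following theorem of Pego and Weinstein \cite[Theorem 4.2]{PW}. Its spectral hypothesis is verified in \cite{PW} for $m=2,3$; for $m=4$ see \cite[Proposition 3.2 and Theorem 6.1]{CM}. \emph{If $0<\al<\sqrt{c/3}$, then $\pa_y\cL_c$ generates a $C_0$ semigroup on $X_\al$. It commutes with a projection $\Pi_c$ whose kernel is spanned by $Q_c'$ and $\pa_cQ_c$, and $\|e^{t\pa_y\cL_c}\Pi_c\|\le Ke^{-\nu t}$ for $t\ge0$ and some $\nu>0$.} The operator $1-\Pi_c$ is given by pairing with linear combinations of $Q_c$ and $\int_{-\infty}^y\pa_cQ_c$, so $\Pi_c$ is also bounded on $X^{-1}$.

\begin{lem}\label{Llin}
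There are $\delta_0,\nu,K>0$ with the following property. Let $c(t)\in\cC$ and $|\dot c|+\|V\|_{L^\infty}\le\delta_0$. Suppose that $r\in L^\infty_\loc(X)$ is orthogonal to $Q_c$ and $yQ_c$, and solves
$$r_t=\pa_y(\cL_cr+Vr)+\beta_1(t)Q_c'+\beta_2(t)\pa_cQ_c+F.$$
Then $|\beta_1|+|\beta_2|\le K(\|r\|_X+\|F\|_{X^{-1}})$, and for $t'\le t$,
$$\|r(t)\|_X^2\le Ke^{-\nu(t-t')}\|r(t')\|_X^2+K\int_{t'}^te^{-\nu(t-\tau)}\|F(\tau)\|_{X^{-1}}^2\,d\tau.$$
The same holds with the weights $\al/2$ and $2\al$.
\end{lem}

\begin{proof}
The matrix of pairings of $(Q_c',\pa_cQ_c)$ with $(yQ_c,Q_c)$ is diagonal and invertible. Differentiating the orthogonality conditions therefore bounds $\beta_1,\beta_2$, and then \eqref{smooth} applies to $r$.

Fix $c_0\in\cC$, and suppose $|c-c_0|\le\delta_1$ on $[t',t'+T]$, with $\delta_1$ small. The orthogonality conditions determine $(1-\Pi_{c_0})r$ from $\Pi_{c_0}r$, so $\|r\|_X\le K\|\Pi_{c_0}r\|_X$. Also $\pa_t\Pi_{c_0}r=\pa_y\cL_{c_0}\Pi_{c_0}r+F_0$, where
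$$\|F_0\|_{X^{-1}}\le K(\delta_0+\delta_1)\|r\|_X+K\|F\|_{X^{-1}}.$$
We bound the free evolution by the theorem above, and the Duhamel term by \eqref{smooth}:
$$\|r(t'+T)\|_X\le\big(Ke^{-\nu T}+K_T(\delta_0+\delta_1)\big)\|r(t')\|_X+K_T\|F\|_{L^2(t',t'+T;X^{-1})}.$$
Choose $T$, and then $\delta_0,\delta_1$, so that the first factor is at most $\frac12$. Finitely many $c_0$ suffice to cover $\cC$. Reducing $\delta_0$ ensures that $c$ stays in the chosen neighborhood during each step. Iteration, with \eqref{smooth} on the last incomplete step, gives the result.
\end{proof}

\subsection{Decomposition of the solution}
While $u$ is close to a soliton, in $H^1$ or in $X$, the implicit function theorem gives $C^1$ functions $c,\rho$ such that
$$u=R_{c,b}(y)+z,\qquad y=x-\rho(t),\qquad b=a(\ve\rho(t)),\qquad \ip zR=\ip z{yR}=0.$$
We regard functions of $x$ also as functions of $y$. A dot is a time derivative at fixed $y$, and $z_t$ is taken at fixed $x$. Put
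$$\eta:=\ve a'(\ve\rho)=\ve g(b),\qquad \sigma:=\dot\rho-c+\la,\qquad\hbox{so that}\quad \dot b=\eta(c-\la+\sigma).$$
Regard $\av(y+\rho)$ as a function of $y$ and $b$. Then \eqref{har} gives
\begin{equation}\label{taylor}
|\av-b|\le\eta|y|e^{K\ve|y|},\qquad|\av-b-\eta y|\le K\ve\eta y^2e^{K\ve|y|},\qquad|\pa_b(\av-b)|\le K\ve|y|e^{K\ve|y|}.
\end{equation}
The equation for $z$ has the two forms
\begin{gather}
\dot z=\pa_y(\cL z+Vz)+\sigma R'-\dot R-\pa_y\big((\av-b)R^m\big),\label{zy}\\
z_t+(z_{xx}-\la z+\av z^m)_x=\cF,\label{zx}
\end{gather}
where $\dot R=\dot c\,\pa_cR+\dot b\,\pa_bR$ and
$$V=\sigma+mbR^{m-1}-\av\frac{(R+z)^m-R^m}z,\qquad \cF=\sigma R'-\dot R-\pa_y\big[\av((R+z)^m-z^m)-bR^m\big].$$

Suppose that $\|z\|_\loc$ is small, and that $\|z\|_{L^\infty}\le1$ or $m=2$. Differentiating the orthogonality conditions gives a linear system for $(\dot c,\sigma)$, the \emph{modulation system}. Up to signs, its matrix is $\mathrm{diag}(\pa_c\mu,\mu)+O(\ve+\|z\|_\loc)$, and its right side is $O(\eta+\|z\|_\loc)$. Hence
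\begin{equation}\label{mod}
|\dot c|+|\sigma|\le K(\eta+\|z\|_\loc),\qquad|\dot\eta|\le K\ve\eta,\qquad\Big|\int\omega z\cF\Big|\le K(\eta^2+\|z\|_\loc^2).
\end{equation}
The last bound follows by integration by parts, for any weight with $|\omega|+|\omega_x|\le Ke^{4\al|y|}$.

\section{Description of the interaction}\label{S3}

Let $u$ be incoming and fix a small $\delta>0$. We call $(-\infty,T]$ a \emph{controlled interval} if the decomposition exists there with $c\in\cC$ and $\|z\|_{H^1}\le\delta$. This holds for very negative $T$, and $\|z\|_{H^1}$ and $\eta$ decay exponentially at $-\infty$. All statements in this section hold on any controlled interval, with constants independent of $T$.

\subsection{Weighted estimates}
\begin{prop}\label{Pw}
Let $r:=z-\eta A$. Then
\begin{gather}
\|z\|_{X_{\al/2}}+\|z\|_{X_\al}+\|z\|_{X_{2\al}}+|\dot c|+|\sigma|\le K\eta,\label{first}\\
\|r\|_X+|\dot c-\eta f|+|\sigma-\eta\sigma_0|\le K\ve\eta.\label{second}
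\end{gather}
\end{prop}

\begin{proof}
Let $\al'\in\{\al/2,\al,2\al\}$. Apply \eqref{kato} with the bounded weight $\omega=e^{2\al'y}/(1+e^{2\al'y}/n)$. It satisfies $0<\omega_x\le2\al'\omega$ and $|\omega_{xxx}|\le4\al'^2\omega_x$. Since $c+\sigma>4\al'^2$,
$$\frac d{dt}\int\omega z^2\le K\|z\|_{L^\infty}\int\omega z^2+K(\|z\|^2+\eta^2).$$
The coefficients are integrable on $(-\infty,T]$. By Gronwall's lemma and $n\to\infty$, $z$ is bounded in $X_{\al'}$ on this interval.

Now apply Lemma \ref{Llin} to \eqref{zy}, with $t'\to-\infty$. Here $|\dot c|+\|V\|_{L^\infty}\le K(\delta+\ve)$, and the forcing $-\dot b\,\pa_bR-\pa_y((\av-b)R^m)$ is $O(\eta)$. Since $\eta(\tau)\le e^{K\ve|t-\tau|}\eta(t)$, we obtain \eqref{first}.

The function $A$ belongs to $X$, and by \eqref{Aeq},
\begin{gather}
\dot r=\pa_y(\cL r+Vr)+(\sigma-\eta\sigma_0)R'-(\dot c-\eta f)\pa_cR+F_1,\label{req}\\
F_1=-\frac d{dt}(\eta A)+\pa_y(\eta VA)-\eta\sigma\pa_bR-\pa_y\big((\av-b-\eta y)R^m\big).\nonumber
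\end{gather}
As $|V|\le K(\eta+|z|)$ and $A$ is bounded, \eqref{taylor} and \eqref{first} give $\|F_1\|_{X^{-1}}\le K\ve\eta$. Lemma \ref{Llin} yields \eqref{second}.
\end{proof}

\subsection{Balance of mass and energy}
Let $E_R:=E[R(\cdot-\rho)]$ be the energy of the soliton in the true medium.

\begin{prop}\label{Pb}
We have
\begin{gather}
\dot\mu=-P\eta\,(1+O(\ve)),\qquad \dot E_R=-\tfrac\la2ch^2\eta^2+O(\ve\eta^2),\label{bal1}\\
\frac d{dt}\|z\|^2=ch^2\eta^2-\frac2{m+1}\int\av'z^{m+1}+O(\ve\eta^2),\label{bal2}\\
E_R=\cE(c,b)+O(\ve\eta),\qquad E[z]=\cE_0-E_R+O(\eta^2).\label{bal3}
\end{gather}
\end{prop}

\begin{proof}
Differentiating $\ip zR=0$ gives
\begin{equation}\label{mudot}
\dot\mu=\ip{(\av-b)R^m}{R'}+G,\quad G:=\big\langle\av((R+z)^m-R^m)-mbR^{m-1}z-\sigma z,R'\big\rangle+\ip z{\dot R}.
\end{equation}
The first term equals $-\frac1{m+1}\int\av'R^{m+1}=-P\eta+O(\ve\eta)$. By \eqref{first}, $G=O(\eta^2)$, and by \eqref{second}, $G=\eta^2G_0+O(\ve\eta^2)$. This proves the formula for $\dot\mu$.

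Since $E'(R)=-(c-\la)R-(\av-b)R^m$, we have
\begin{equation}\label{Edot}
\dot E_R=\ip{E'(R)}{\dot R-\dot\rho R'}=-(c-\la)G+\ip{(\av-b)R^m}{\sigma R'-\dot R}.
\end{equation}
As $\dot R$ is even, this equals $-\eta^2[(c-\la)G_0+\sigma_0P]+O(\ve\eta^2)$. By \eqref{id1} and \eqref{id2}, the bracket is $\frac\la2ch^2$.

Next, $\frac12\int u^2=\mu+\frac12\|z\|^2$. The mass identity and \eqref{mudot} give
$$\frac12\frac d{dt}\|z\|^2=-\eta^2\big(\ip A{R^m}+G_0\big)-\frac1{m+1}\int\av'z^{m+1}+O(\ve\eta^2),$$
and \eqref{bal2} follows from \eqref{id1}.

Finally, $E_R-\cE=-\frac1{m+1}\int(\av-b)R^{m+1}=O(\ve\eta)$ by parity. In the expansion of $\cE_0=E[R+z]$, the linear term $-\ip{(\av-b)R^m}z$ and the mixed terms are $O(\eta^2)$.
\end{proof}

\begin{cor}\label{Cb}
The function $s(t)=\mu(t)/M_0$ decreases strictly from $1$, and $\int_{-\infty}^T\eta\le K$. Moreover,
\begin{gather}
\int_{-\infty}^tch^2\eta^2=\ve D(\la,s(t))+O(\ve^2),\qquad \cE(c,b)=\cE_0-\tfrac\la2\ve D(\la,s(t))+O(\ve^2),\label{law}\\
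\|z_x\|^2\le K\Big(\|z\|^2+\eta^2+\int_{-\infty}^t\eta^2\Big).\label{grad}
\end{gather}
\end{cor}

\begin{proof}
The first claims follow from \eqref{bal1}. Thus $\int\eta^2\le K\ve$ and $\cE=\cE_0+O(\ve)$, so that $c=C_\la(s)+O(\ve)$ and $b=B_\la(s)+O(\ve)$. Now
$$\eta=\ve g(b),\qquad \eta\,dt=-\frac{(m+3)b}{4cs}(1+O(\ve))\,ds,\qquad ch^2=\frac{s(3\la_0c-\la)^2(\int Q)^2}{(5-m)^2b^2c^{3/2}}.$$
Since $g$ is Lipschitz, changing variables gives the first formula in \eqref{law}. The other two claims follow from \eqref{bal1} and \eqref{bal3}.
\end{proof}

\subsection{Comparison of two solutions}
Let $u_1,u_2$ be incoming solutions with parameters $\la_1,\la_2$, and let $t_1,t_2$ belong to controlled intervals for them. For any quantity $\Xi$, write $\Delta\Xi=\Xi_1(t_1)-\Xi_2(t_2)$; functions are compared in the variable $y$. Put $d:=|\Delta c|+|\Delta b|+|\Delta\la|$.

\begin{lem}\label{Llip}
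We have $\|\Delta z\|_X+|\Delta\dot c|+|\Delta\sigma|\le K\ve d$ and $|\Delta(\dot E_R/\dot\mu)|\le K\ve d$.
\end{lem}

\begin{proof}
Consider the same differences at the times $t_1+\tau$, $t_2+\tau$, for $\tau\le0$. The quantities $\eta=\ve g(b)$ and $\av-b$ depend on $b$ with Lipschitz constant $O(\ve)$, in the sense of \eqref{taylor}. Subtracting the modulation systems therefore gives
\begin{equation}\label{dd}
|\Delta\dot c|+|\Delta\sigma|\le K(\|\Delta z\|_X+\ve d),\qquad|\dot d|\le K(\|\Delta z\|_X+\ve d).
\end{equation}
Subtracting the equations \eqref{zy} gives
$$\pa_\tau\Delta z=\pa_y(\cL_{c_1}\Delta z+\tilde V\Delta z)+\Delta\sigma\,R_1'-\Delta\dot c\;\pa_cR_1+F_2.$$
Here $\|\tilde V\|_{L^\infty}\le K(\delta+\ve)$, and $F_2$ collects the remaining effects of changing $(c,b,\la,\sigma)$ with $z=z_2$ fixed. Each of its terms contains one of the $O(\ve)$ factors $z_2$, $\sigma_2$, $\dot c_2$, $\eta$, $\av-b$, or a difference of one of the last two. The only term with an unbounded coefficient is $\pa_y(\Delta\av\,z_2^m)$. For this term,
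$$\|\Delta\av\,z_2^m\|_X\le Kd\,\|e^{K\ve|y|}z_2\|_X\le Kd\,(\|z_2\|_{X_{\al/2}}+\|z_2\|_{X_{2\al}})\le K\ve d.$$
Thus $\|F_2\|_{X^{-1}}\le K\ve(d+|\Delta\sigma|)$.

The pairings of $\Delta z$ with $Q_{c_1}$ and $yQ_{c_1}$ are $O(\ve d)$. We remove them by subtracting a combination of $Q_{c_1}'$ and $\pa_cQ_{c_1}$ with coefficients $O(\ve d)$. This changes the $\beta_j$ of Lemma \ref{Llin}, and adds $O(\ve d)$ to the forcing. Hence
$$\|\Delta z(\tau)\|_X^2\le K\ve^2d(\tau)^2+K\ve^2\int_{-\infty}^\tau e^{-\nu(\tau-\tau')}(d^2+\|\Delta z\|_X^2)\,d\tau'.$$
The numbers $Y_1=\sup_{\tau\le0}e^{\nu\tau/4}\|\Delta z\|_X$ and $Y_2=\sup_{\tau\le0}e^{\nu\tau/4}d$ are finite. The last inequality gives $Y_1\le K\ve(Y_1+Y_2)$, and \eqref{dd} gives $Y_2\le d(0)+K(Y_1+\ve Y_2)$. So $Y_1\le K\ve d(0)$, which proves the first claim.

By \eqref{mudot}, $|\Delta\dot\mu|\le K\ve d$. Every term of \eqref{Edot} is localized and contains at least two of the factors $z,\sigma,\dot c,\dot b,\av-b$. These are $O(\eta)$ and have differences $O(\ve d)$, so $|\Delta\dot E_R|\le K\ve(\eta_1+\eta_2)d$. We may assume $\eta_1\ge\eta_2$. Then
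$$\Big|\Delta\frac{\dot E_R}{\dot\mu}\Big|\le\frac{|\Delta\dot E_R|}{|\dot\mu_1|}+\frac{|\dot E_{R,2}|\,|\Delta\dot\mu|}{|\dot\mu_1\dot\mu_2|}\le K\ve d.\qedhere$$
\end{proof}

\begin{cor}\label{Creg}
We have $\|\dot z\|_X+\|r\|_{X^2}\le K\ve\eta$ and $\|z\|_{X^3}+\|\cosh(2\al y)\cF\|_{H^2}\le K\eta$.
\end{cor}

\begin{proof}
Take $u_1=u_2$ and $t_2\to t_1$ in Lemma \ref{Llip}. This bounds $\dot z$, and hence $\dot r$. Then \eqref{zy} and \eqref{req} bound $z_{yyy}$ and $r_{yyy}$ in $X^{-1}$. Since $\pa_y$ is an isomorphism from $X^j$ to $X^{j-1}$, we obtain the $X^2$ bounds. A second use of \eqref{zy} gives the $X^3$ bound, and the bound on $\cF$ follows from its definition.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

Let $\la\in\cJ$, and define
$$\Phi(\la):=\cE_0-\cE(\la,2)=M_0\big[\la-\la_0-2^{-\frac2{m-1}}(1-\la_0)\la^{2\theta+1}\big].$$
Since $(1-\la_0)(2\theta+1)=1$, we have $\Phi'>0$, $\Phi(\tla)=0$ and $\Phi'(\tla)=M_0(1-\tilde s)$. By \eqref{dE}, $\cE(\cdot,b)$ has its maximum at $c=\la$. Also, $\cE(\la,b)$ decreases in $b$.

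\smallskip\noindent{\bf Step 1. Global control.}
On a controlled interval, apply \eqref{kato} with Mu\~noz's weight $\omega=\av^{1/m}$ \cite{Mu1}. The nonlinear term vanishes, and $|\omega_{xxx}|\le K\ve^2\omega_x\le\frac\la2\omega_x$. With \eqref{mod}, \eqref{first} and \eqref{grad},
\begin{equation}\label{glob}
\|z(t)\|_{H^1}^2+\int_{-\infty}^t\!\int\av'z^2\le K\Big(\eta^2+\int_{-\infty}^t\eta^2\Big)\le K\ve.
\end{equation}

The relation $\cE(c,b)=\cE_0+O(\ve)$ bounds $c$ from above. For a lower bound, let $\la_*=\frac12(\la_0+\tla)$. If $\la\ge\la_*$, then $c^{2\theta}\ge\cE/M_0\ge\frac12(\la_*-\la_0)$. If $\la\le\la_*$, then $\cE(c,b)<\cE(\la,2)\le\cE(\la,b)$, so $c$ never reaches $\la$. These bounds depend only on $\cJ$, and we choose $\cC$ to contain them in its interior. By continuity, every interval $(-\infty,T]$ is controlled.

Since $|\dot c|+|\dot b|\le K\eta$ and $\eta=\ve g(b)$ is integrable, $(c,b,s)$ has a limit $(c^+,b^+,s^+)$ with $g(b^+)=0$. Hence $b^+\in\{1,2\}$ and $\eta\to0$. By \eqref{first}, $u$ has an outgoing soliton, and $\|w^+-z\|_{H^1}\to0$.

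If $b^+=2$, then $\rho\to+\infty$, so $c^+\ge\la$. If $b^+=1$, then $c^+\le\la$, and in fact
\begin{equation}\label{gap}
c^+\le\la-K^{-1},
\end{equation}
because $\cE(\la,1)-\cE_0\ge K^{-1}$ on $\cJ$.

\smallskip\noindent{\bf Step 2. Existence, uniformly in $\la$.}
We use the compactness method of \cite{Ma,Mu1}. Let $u_n$ be the solution with $c=1$, $\rho=-(1-\la)n$ and $z=0$ at $t=-n$. The proofs of \eqref{first}, \eqref{grad} and \eqref{glob} use only Lemma \ref{Llin} and the crude bounds $\dot\mu=-P\eta(1+O(\ve))$, $|\dot E_R|\le K\eta^2$. They apply to $u_n$ on $[-n,\infty)$ for large $n$.

While $\dot\rho\ge\frac12(1-\la)$ we have $\int_{-n}^t\eta\le K(b-1)\le Ke^{\gamma\ve\rho}$. Therefore
$$|c-1|+|\sigma|+\ve|\rho-(1-\la)t|+\|z\|_{H^1}\le Ke^{\gamma\ve\rho}.$$
By continuity this holds for $-n\le t\le-K/\ve$, uniformly in $n$.

A subsequence of $u_n$ converges locally uniformly to a weak solution in $L^\infty_\loc(\R;H^1\cap X)$ with the same exponential convergence at $-\infty$. By \eqref{smooth}, solutions in this class are unique forward in time. So the limit is a strong solution, and it is incoming.

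\smallskip\noindent{\bf Step 3. Location of the threshold.}
The integrand in \eqref{D} is Lipschitz in $(\la,s')$ and vanishes at $s'=s_\infty(\la)$. Hence, near the point $(\la',s_\infty(\la'))$,
\begin{equation}\label{Dlip}
D(\la,s)=D(\la')+O\big(|\la-\la'|+|s-s_\infty(\la')|^2\big).
\end{equation}
Take $K_1$ large. If $\la\le\tla-K_1\ve$, then \eqref{law} gives $\cE(c,b)<\cE(\la,2)$ for all $t\le+\infty$. So $c^+>\la$ and $b^+=2$. If $\la\ge\tla+K_1\ve$, then $\cE(c^+,b^+)>\cE(\la,2)$, so $b^+=1$.

Now let $|\la-\tla|\le K_1\ve$. If $b^+=2$, put $t_0=+\infty$. If $b^+=1$, let $t_0$ be a time with $c(t_0)=\la$. In both cases $\cE|_{t_0}=\cE(\la,2)+O(\ve)$, so $s(t_0)=\tilde s+O(\ve^{1/2})$. By \eqref{law} and \eqref{Dlip},
\begin{equation}\label{thr}
\cE(\la,2)-\cE|_{t_0}=M_0(1-\tilde s)(\tla+\beta\ve-\la)+O(\ve^2).
\end{equation}
The left side is nonnegative if $b^+=2$ and negative if $b^+=1$. Thus
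$$\la_\ve:=\sup\{\la\in\cJ:\hbox{some incoming solution has }b^+=2\}=\tla+\beta\ve+O(\ve^2).$$
For $\la=\tla$ we have $b^+=2$. By \eqref{dE}, the left side of \eqref{thr} then equals $\theta M_0\tilde s\,\tla^{-1}(c^+-\tla)^2+O(\ve^{3/2})$. This proves (3).

\smallskip\noindent{\bf Step 4. The trichotomy.}
It remains to consider $|\la-\tla|\le K_1\ve$. By Step 3, $s^+=\tilde s+O(\ve^{1/2})$ if $b^+=2$. If $b^+=1$, then $s^+\le\tilde s-K^{-1}$, by \eqref{gap} and $|\dot c|\le K|\dot s|$.

Parametrize each solution by $s\in[s^+,1]$, and compare two solutions at equal values of $s$. By \eqref{taylor}, $E_R-\cE$ is $K\ve$-Lipschitz in $(c,b)$. Since $\cE=M_0s(\la-\la_0c)$, this gives $d\le K(|\Delta E_R|+|\Delta\la|)$. Lemma \ref{Llip} now yields
$$\Big|\frac d{ds}\Delta E_R\Big|\le K\ve(|\Delta E_R|+|\Delta\la|),\qquad \Delta E_R|_{s=1}=M_0\Delta\la.$$
Therefore $\Delta\cE=M_0(1+O(\ve))\Delta\la$, that is, $\la_0s\,\Delta c=-(1-s+O(\ve))\Delta\la$. At fixed $s$, $b$ is an increasing function of $c$. So for $\la_1\le\la_2$ and $\max(s_1^+,s_2^+)\le s\le\frac12(1+\tilde s)$,
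\begin{equation}\label{order}
K^{-1}(\la_2-\la_1)\le b_1(s)-b_2(s)\le K(\la_2-\la_1).
\end{equation}

Suppose $b_2^+=2$. If $b_1^+=1$, then $s_1^+<s_2^+$ and \eqref{order} gives $b_1(s_2^+)\ge2$, which is impossible. So $b_1^+=2$. If moreover $\la_1<\la_2$, the same argument excludes $s_1^+\le s_2^+$. Hence $c_1^+>c_2^+\ge\la_2>\la_1$. This proves (1) for $\la\neq\la_\ve$.

Let $u$ be incoming with $\la=\la_\ve$. If $b^+=1$, then $\max b<2$. For $\la_1<\la_\ve$, \eqref{order} gives $2=b_1(s_1^+)\le\max b+K(\la_\ve-\la_1)$, which fails as $\la_1\uparrow\la_\ve$. So $b^+=2$.

Suppose $v:=c^+-\la_\ve>0$, and let $\la_2\downarrow\la_\ve$. By \eqref{order}, $b_2(s^+)\to2$ and $c_2(s^+)\to c^+$. Along $u_2$ we have $|dc/ds|\le K$ and $|\sigma|\le K\ve(2-b)$, and $-db/ds$ is a positive multiple, bounded above and below, of $c-\la+\sigma$. Hence $-db_2/ds\ge v/K$ on $[s^+-v/K,s^+]$, an interval contained in $(s_2^+,1)$. For $\la_2$ close to $\la_\ve$ this forces $b_2>2$, a contradiction. So $c^+=\la_\ve$, and (1) is proved.

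\smallskip\noindent{\bf Step 5. The defect.}
Let $S=\sup_t\|z\|_{L^\infty}$. By \eqref{bal1}--\eqref{law} and \eqref{glob},
$$\|z\|^2=\ve D(\la,s(t))+O(\ve^2+\ve S),\qquad E[z]=\tfrac\la2\ve D(\la,s(t))+O(\ve^2).$$
Hence $\|z_x\|^2\le K(\ve^2+\ve S)$. Then $S^4\le K\ve(\ve^2+\ve S)$, so $S\le K\ve^{2/3}$.

It remains to show that $D(\la,s^+)=D_*+O(\ve)$. For $\tla\le\la\le\la_\ve$ this was seen in Step 3. Otherwise $c^+$ and $c_\infty$ lie on the same side of $\la$, and $\cE(c^+,b^+)-\cE(c_\infty,b^+)=O(\ve)$. By \eqref{dE}, $s^+-s_\infty=O(\ve^{1/2})$, and \eqref{Dlip} applies. This proves (2). \qed

\section{Proof of Theorem \ref{T2}: the interaction and the cubic case}\label{S5}

From now on $\la=0$. On a controlled interval, \eqref{law} gives $c=b^{4/(m+3)}+O(\ve^2)$, so $\frac12\le\dot\rho\le2$. As long as $\ve\int_{-\infty}^t\|z\|_{L^\infty}^{m-1}\le1$, \eqref{bal2} and \eqref{grad} give
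\begin{equation}\label{early}
\|z\|_{H^1}\le K\ve^{1/2}\min(1,e^{\gamma\ve\rho}).
\end{equation}
By continuity, \eqref{early} holds while $\rho\le\ve^{-5/4}$, and while $\rho\le2\ve^{-2}$ if $m=4$.

Translate time so that $\rho(0)=0$. Then $\eta\le K\ve e^{-\gamma\ve|t|/2}$. Let $t_1$ be the time at which $\rho=\ve^{-5/4}$. By \eqref{bal2}, \eqref{law} and \eqref{early},
\begin{equation}\label{t1}
\|z(t_1)\|^2=\ve D(0)+O(\ve^{5/4}).
\end{equation}
Substituting $B_0(s)=s^{-(m+3)/4}=a(\xi)$ in \eqref{D} shows that
$$D(0)=\|Z_0\|^2,\qquad Z_0:=-\Big(\int Q\Big)\big(a^{-\frac3{m+3}}\big)'>0.$$
Also $h\eta=\ve Z_0(\ve\rho)+O(\ve\eta)$.

Suppose that $\|z\|_\loc\le K\eta$ on some interval $[t_1,T]$, and that $\|z\|_{L^\infty}\le1$ there or $m=2$. Then \eqref{mod}, \eqref{Edot} and the expansion of the energy give
\begin{equation}\label{frozen}
|c(t)-c(t_1)|+|E[z(t)]-E[z(t_1)]|\le\ve^{10}\quad\hbox{on }[t_1,T].
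\end{equation}
If $\|z\|_X\le K\eta$ for all time, then $u$ has an outgoing soliton as stated in Theorem \ref{T2}, and $\|w^+-z\|_{H^1}\to0$. So it suffices to prove this bound, and the estimates of the theorem for $z$.

\subsection*{The case $m=3$}
The second term in \eqref{bal2} is nonpositive. Hence $\|z\|_{H^1}^2\le K\ve$, and all intervals are controlled. Since $E[z]\le\frac12\|z_x\|^2$, by \eqref{frozen} it remains to prove that $E[z(t_1)]\ge\ve^3/K$.

Let $Z_\ve(\xi)=\ve^{-1}z(t_1,\xi/\ve)$, where $z$ is taken as a function of $x$. For $\zeta\in C_c^\infty(\R)$, \eqref{zx} gives
$$\frac d{dt}\int\zeta(\ve x)z=\ve^3\int\zeta'''(\ve x)z+\ve\int\zeta'(\ve x)\av z^3+\int\zeta(\ve x)\cF.$$
By \eqref{early}, the first two terms have integral $o(1)$ over $(-\infty,t_1]$. By Corollary \ref{Creg}, \eqref{second} and \eqref{Hid}, the last one is $\zeta(\ve\rho)ch\eta+O(\ve\eta)$. Therefore $\int\zeta Z_\ve\to\int\zeta Z_0$. With \eqref{t1}, $Z_\ve\to Z_0$ strongly in $L^2$.

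Now $E[z(t_1)]=\ve^3\mathsf E[Z_\ve]$, where $\mathsf E[Z]=\frac12\int Z'^2-\frac14\int aZ^4$. By the Gagliardo--Nirenberg inequality, any sequence $Z_\ve$ with $\mathsf E[Z_\ve]$ bounded above is bounded in $H^1$, and so converges in $L^4$. Hence $\liminf\mathsf E[Z_\ve]\ge\mathsf E[Z_0]$.

Finally, $\int Q=\sqrt2\,\pi$, so $\|Z_0\|_{L^1}=(\sqrt2-1)\pi$. From $\|Z_0\|_{L^\infty}^{3/2}\le\frac34\int Z_0^{1/2}|Z_0'|$ we get
$$\int Z_0^4\le\tfrac9{16}\|Z_0\|_{L^1}^2\|Z_0'\|^2\le0.96\,\|Z_0'\|^2.$$
Since $a\le2$, it follows that $\mathsf E[Z_0]>0$. \qed

\section{The quadratic case}\label{S6}

Let $m=2$, $\la=0$, and put $W=z_{xx}+\av z^2$.

\begin{lem}\label{Lneg}
$E[z(t_1)]\le-\ve^2/K$.
\end{lem}

\begin{proof}
Let $L=3\gamma_0^{-1}\log(1/\ve)$. Let $\chi(y)$ decrease smoothly from $1$ to $0$ on $[-2L,-L]$, with $|\chi'|\le1$. The density $\mathsf e=\frac12z_x^2-\frac13\av z^3$ satisfies $\mathsf e_t=(z_xz_t+\frac12W^2)_x-W\cF$. Hence
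$$\frac d{dt}\int\chi\mathsf e=\int|\chi'|\Big(\dot\rho\,\mathsf e+z_xz_t+\frac12W^2\Big)-\int\chi W\cF.$$
We have $e^{-\gamma_0L}=\ve^3$ and $e^{2\al L}\le\ve^{-0.06}$. By Lemma \ref{LA} and Corollary \ref{Creg},
$$\|z-\eta h\|_{H^2(-2L,-L)}+\|z_t\|_{L^2(-2L,-L)}\le K\ve^{0.94}\eta.$$
Moreover $|\cF|\le Ke^{-\gamma_0|y|}(\eta+|z|+|z_y|)$, so $|\int\chi W\cF|\le K\ve^2\eta^2$. Thus
$$\frac d{dt}\int\chi\mathsf e=-\frac13cbh^3\eta^3+O(\ve^{3/2}\eta^2).$$
Integrate over $(-\infty,t_1]$. Here $h\ge K^{-1}$, $\int\eta^3\ge\ve^2/K$ and $\int\eta^2\le K\ve$. At $t_1$ we have $|\int(1-\chi)\mathsf e|\le Ke^{4\al L}\eta^2\le\ve^{10}$. The lemma follows.
\end{proof}

\subsection{A maximum principle for the Lax operator}
\begin{lem}\label{Llax}
Suppose that on $(-\infty,T]$ the decomposition exists, with $\|z\|_\loc\le N_1\eta$ and $\dot\rho\ge\frac12$. There is $N=N(N_1)\ge1$ such that, for $\ve$ small depending on $N_1$,
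$$-\pa_x^2-\tfrac13\av z(t)+8N\ve\ge0\qquad\hbox{for all }t\le T.$$
\end{lem}

\begin{proof}
Put
$$q=\tfrac13\av z,\qquad \ell=\av'/\av>0,\qquad \phi(y)=\tfrac32-\tfrac12\tanh(\al y),\qquad k=N\ve\,\av^2\,\phi(x-\rho(t)).$$
Then $N\ve\le k\le8N\ve$. We show that $\mathcal H(t)=-\pa_x^2-q+k$ stays positive. It is positive near $t=-\infty$, its essential spectrum lies in $[N\ve,\infty)$, and the bottom of its spectrum is continuous in $t$.

Suppose this bottom first vanishes at $t_*$. Then $\mathcal H(t_*)\psi=0$ for some exponentially decaying $\psi\in H^3$ with $\psi>0$. Put $\Psi=\psi^2$ and $p=\psi_x/\psi$. Then $q=k-p'-p^2$, and $p$, $p'$ are bounded. At $t=t_*$,
$$\Theta:=\frac d{dt}\ip{\mathcal H(t)\psi}\psi=\int(k_t-q_t)\Psi\le0.$$
We shall show that $\Theta>0$.

By \eqref{zx} and integration by parts,
$$-\int q_t\Psi=-\int q(\Psi_{xxx}+3q\Psi_x)-3\int\ell q(\Psi_{xx}+q\Psi)-\int q\,\frac{3\av''\Psi_x+\av'''\Psi}{\av}-\frac13\int\av\Psi\cF.$$
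We have $\Psi_{xxx}=4(k-q)\Psi_x+2(k-q)_x\Psi$. So the first term equals
$$-\int q(4k\Psi_x+2k_x\Psi)=\int\big[6k_x(k-p^2)+k_{xxx}\big]\Psi,$$
where we used $q\psi=k\psi-\psi_{xx}$. Next, $\Psi_{xx}+q\Psi=(k+p'+3p^2)\Psi$. So the second term equals
$$\int\ell\big[3p'^2+12p^2p'+9p^4-6kp^2-3k^2\big]\Psi=\int\ell\big[3p'^2+p^4-6kp^2-3k^2\big]\Psi-4\int\ell'p^3\Psi.$$
Now use $k_x=2\ell k+N\ve\av^2\phi'$, and
$$-18\int\ell kp^2\Psi=9\int\ell kp'\Psi+9\int(\ell k)_xp\Psi.$$
Together with \eqref{har}, this gives
\begin{multline*}
\Theta=\int\ell\big[3p'^2+9kp'+9k^2+p^4\big]\Psi+N\ve\int\av^2\big[|\phi'|(\dot\rho+6p^2-6k)+\phi'''\big]\Psi-\frac13\int\av\Psi\cF\\
+O\Big(\ve\int\ell\,(k+|p'|+p^2)(|p|+\ve)\Psi\Big)+O\Big(N\ve^2\int|\phi'|(1+p^2)\Psi\Big).
\end{multline*}

Since $9^2<4\cdot3\cdot9$, the first bracket is at least $K^{-1}(p'^2+k^2+p^4)$. Since $\ve\le\ve^{1/2}k^{1/2}$, Young's inequality shows that the first integral absorbs the first error term.

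Let $\mathcal Q=\int|\phi'|(\psi^2+\psi_x^2)$. As $|\phi'''|\le4\al^2|\phi'|$, the second integral and the second error term add up to at least $\frac18N\ve\mathcal Q$. Finally,
$$\cF=\sigma R'-\dot R-\pa_y\big((\av-b)R^2+2\av Rz\big).$$
Integrating by parts, and using \eqref{mod} and the Sobolev inequality, we get $|\int\av\Psi\cF|\le K(\eta+\|z\|_\loc)\mathcal Q\le K(1+N_1)\ve\mathcal Q$. For $N$ large, $\Theta>0$, a contradiction.
\end{proof}

The next inequality rests on the Miura representation of potentials with a nonnegative Schr\"odinger operator; see \cite{KPST} for that correspondence.

\begin{lem}\label{Lmiura}
Let $q\in H^1$ and $\kappa>0$ satisfy $-\pa_x^2-q+\kappa^2\ge0$. If $\omega>0$, $|\omega'|\le\kappa\omega$ and $\int\omega(q_x^2+q^2)<\infty$, then, with an absolute constant $K$,
$$\int\omega q^3\le\frac13\int\omega q_x^2+K\kappa^2\int\omega q^2.$$
\end{lem}

\begin{proof}
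First suppose that $q$ has compact support and that the operator is strictly positive. The solution $\psi$ of $-\psi''-q\psi+\kappa^2\psi=0$ equal to $e^{\kappa x}$ near $-\infty$ is positive and grows at $+\infty$. So $p=\psi'/\psi\in\kappa+H^2$. With $n=p^2-\kappa^2\ge-\kappa^2$ we have $q=-(p'+n)$. Integration by parts gives $\int q^2=\int(p'^2+n^2)$ and
$$\frac12\int q_x^2-\int q^3=\int\Big(\frac12p''^2+2p^2p'^2+3np'^2+n^3\Big)\ge\frac14\int q_x^2-3\kappa^2\int q^2.$$
That is,
\begin{equation}\label{flat}
\int q^3\le\frac14\int q_x^2+3\kappa^2\int q^2.
\end{equation}

In general, rescale so that $\kappa=1$. Choose $\xi\in C_c^\infty(-1,1)$ with $0\le\xi\le1$ and $\int\xi^4\le\frac{11}{10}\int\xi^6$. For small $\delta_1>0$, let $\zeta=\xi^2((x-x_0)/\delta_1)$. Testing the hypothesis on products with $\xi((x-x_0)/\delta_1)$ shows that $-\pa_x^2-\zeta q+K_{\delta_1}$ is strictly positive. Apply \eqref{flat} to $\zeta q$, multiply by $\omega(x_0)$, and integrate in $x_0$. After normalization,
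$$\int\omega_1q^3\le\frac{11}{40}(1+K\delta_1)\int\omega q_x^2+K_{\delta_1}\int\omega q^2,\qquad\hbox{where }e^{-2\delta_1}\omega\le\omega_1\le\omega.$$
Testing the hypothesis on $\sqrt\omega\,q_+$ gives $\int\omega q_+^3\le K\int\omega(q_x^2+q^2)$. Hence $\int(\omega-\omega_1)q^3\le K\delta_1\int\omega(q_x^2+q^2)$. Taking $\delta_1$ small concludes the proof.
\end{proof}

Apply Lemma \ref{Lmiura} with $q=\frac13\av z$ and the weight $\omega\av^{-2}$. Under the hypotheses of Lemma \ref{Llax}, we obtain
\begin{equation}\label{cubic}
\int\omega\av z^3\le\frac54\int\omega z_x^2+K\kappa^2\int\omega z^2\qquad\hbox{if }\kappa^2\ge8N\ve,\quad|\omega'|\le\tfrac12\kappa\omega.
\end{equation}

\subsection{Proof of Theorem \ref{T2} for $m=2$}
Let $N_1$ be large, and suppose that $\|z\|_X\le N_1\eta$ on $(-\infty,T]$, with $T\ge t_1$. We make no assumption on the size of $z$ in $H^1$. By \eqref{frozen}, Lemma \ref{Llax} applies. Below, $K$ does not depend on $N_1$, once $\ve$ is small depending on $N_1$.

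Use \eqref{kato} with $\omega=e^{2\al y}$. The right side, without the term containing $\cF$, is
$$2\al\Big[-3\int\omega z_x^2-(\dot\rho-4\al^2)\int\omega z^2+\frac43\int\omega\Big(1-\frac\ell{4\al}\Big)\av z^3\Big].$$
We estimate the last integral by \eqref{cubic} with $\kappa=5\al$. Since $\frac43\cdot\frac54<3$ and $\al$ is small, \eqref{mod} gives
$$\frac d{dt}\|z\|_X^2+K^{-1}\|z\|_{X^1}^2\le K(\eta^2+\|z\|_{X_{2\al}}^2).$$
The number $Y=\sup_{t\le T}\|z\|_{X_{2\al}}/\eta$ is finite, by \eqref{first} and the persistence of exponential weights. Reducing $\nu$ if necessary, we find
\begin{equation}\label{two}
\|z(t)\|_X^2+\int_{-\infty}^te^{-\nu(t-\tau)}\|z\|_{X^1}^2\,d\tau\le K(1+Y^2)\eta(t)^2.
\end{equation}

Next apply Lemma \ref{Llin} to \eqref{zy} in $X_{2\al}$. This time take $\sigma-2(\av-b)R$ as the potential, and put $\pa_y(\av z^2)$ in the forcing. We have
$$\|z^2\|_{X_{2\al}}\le K\|z\|_X\|z\|_{X^1}\le KN_1\ve\|z\|_{X^1}.$$
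So \eqref{two} gives $Y^2\le K+KN_1^2\ve^2(1+Y^2)$. Hence $Y\le K$, and then $\|z\|_X\le K\eta$. Taking $N_1=2K$, we conclude by continuity that this bound holds for all time.

Finally, use \eqref{cubic} with $\omega=1$ and $\kappa^2=8N\ve$. With Lemma \ref{Lneg} and \eqref{frozen}, for $t\ge t_1$,
$$-\frac{\ve^2}K\ge E[z]\ge\Big(\frac12-\frac5{12}\Big)\|z_x\|^2-K\ve\|z\|^2.$$
Thus $\|z\|^2\ge\ve/K$. \qed

\section{The quartic case}\label{S7}

Let $m=4$, $\la=0$ and $T_0=\ve^{-2}$. We work on controlled intervals where $\|z\|^2\le K\ve$; by \eqref{early}, these include $(-\infty,T_0]$. By \eqref{bal1} and \eqref{bal3}, $E[z]=O(\ve^2)$. Hence
\begin{equation}\label{small}
\|z_x\|\le K\ve,\qquad\|z\|_{L^\infty}\le K\ve^{3/4}.
\end{equation}
As in \eqref{t1}, $\|z(T_0)\|^2=\ve D(0)+O(\ve^{3/2})$.

\smallskip\noindent{\bf Step 1. Energy estimates.}
Put
$$U=4\av z^3,\qquad W=z_{xx}+\av z^4,\qquad\Gamma=xz-3tW,\qquad\mathcal P=\pa_t+\pa_x^3+U\pa_x.$$
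A direct computation from \eqref{zx} gives
$$\mathcal PW=\cF_{xx}+U\cF,\qquad\mathcal P\Gamma=(\av-x\av')z^4+x\cF-3t(\cF_{xx}+U\cF).$$
Suppose $\mathcal Pv=F_3+F_4$. Use the increasing weights
$$\omega_n(y)=\frac{3+\tanh(\al y)}{1+e^{-4\al(y+n)}}.$$
They satisfy $|\omega_n'''|\le\frac18\omega_n'$ for small $\al$, and $\omega_n^2\le Ke^{2\al|y|}\omega_n'$. Multiply the equation by $2\omega_nv$. The resulting term $-\int(\dot\rho\,\omega_n'-\omega_n'''-U\omega_n')v^2$ absorbs the contribution of $F_4$, and we get
$$\frac d{dt}\int\omega_nv^2\le\|U_x\|_{L^\infty}\int\omega_nv^2+K\|F_3\|\Big(\int\omega_nv^2\Big)^{1/2}+K\|e^{\al|y|}F_4\|^2.$$

For $v=W$ and $v=\Gamma$, Corollary \ref{Creg} shows that $\int\omega_n(v^2+v_x^2)$ is finite and tends to $0$ as $t\to-\infty$. It also bounds the terms $F_4$ containing $\cF$, by $K\eta$ and $K(1+|t|)\eta$ respectively. The function $\|U_x\|_{L^\infty}$ is integrable on $(-\infty,t]$, by the local theory and the decay of $\|z\|_{H^1}$ at $-\infty$. Put $\mathcal U(t)=\int_{-\infty}^t\|U_x\|_{L^\infty}$. Gronwall's lemma and $n\to\infty$ give
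\begin{equation}\label{WG}
\|W(t)\|\le K\ve^{1/2}e^{\mathcal U(t)/2},\qquad\|\Gamma(t)\|\le K\Big(\ve^{-1/2}+\int_{-\infty}^t\|z^4\|\Big)e^{\mathcal U(t)/2}.
\end{equation}

While $\mathcal U\le1$, \eqref{small} and \eqref{WG} give $\|z_x\|_{L^\infty}\le K\ve^{3/4}$. By \eqref{early}, it follows that $\|U_x\|_{L^\infty}\le K\ve^{9/4}\min(1,e^{\gamma\ve\rho})$. By continuity, $\mathcal U(T_0)\le K\ve^{1/4}$. Also $\int_{-\infty}^{T_0}\|z^4\|+T_0\|z^4(T_0)\|\le K\ve^{3/4}$.

\smallskip\noindent{\bf Step 2. Decay.}
Put $\tau=t/T_0$. Assume that on $[T_0,T]$,
\begin{equation}\label{boot}
\|z\|^2\le2\ve D(0),\qquad\mathcal U(t)\le1+\tfrac1{10}\log\tau,\qquad t\|z^4\|+\int_{-\infty}^t\|z^4\|\le\ve^{-1/2}.
\end{equation}
By \eqref{grad}, the interval is controlled. Let $\varphi(t)=e^{t\pa_x^3}z(t)$. Then
$$\|x\varphi\|=\|\Gamma+3t\av z^4\|\le K\ve^{-1/2}\tau^{1/20},\qquad\|\hat\varphi\|_{L^\infty}\le K(\|\varphi\|\,\|x\varphi\|)^{1/2}\le K\tau^{1/40}.$$
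We use the linear estimates of \cite[Lemma 2.1]{GPR}: if $t\ge1$ and $\mathcal M=\|\hat\varphi\|_{L^\infty}+t^{-1/6}\|x\varphi\|$, then
$$|z|\le K\mathcal M\,t^{-1/3}\langle xt^{-1/3}\rangle^{-1/4},\qquad|z_x|\le K\mathcal M\,t^{-2/3}\langle xt^{-1/3}\rangle^{1/4}.$$
Here $\langle x\rangle=(1+x^2)^{1/2}$. In our case $\mathcal M\le K\ve^{-1/6}\tau^{1/40}$. Therefore
\begin{equation}\label{dec1}
\int_{T_0}^t\|z^2z_x\|_{L^\infty}\le K\int_{T_0}^\infty t^{-4/3}\mathcal M^3\le K\ve^{1/6},\qquad\|z^4\|\le Kt^{-7/6}\mathcal M^4\le K\ve^{5/3}\tau^{-16/15}.
\end{equation}

The term $\av'z^3$ in $U_x$ requires a bound without growth in $\tau$. Duhamel's formula at frequency zero gives $|\hat\varphi(t,0)|\le K\int\|\cF\|_{L^1}\le K$. Moreover, $z$ is the convolution of $\varphi$ with $(3t)^{-1/3}\mathrm{Ai}((3t)^{-1/3}\cdot)$, and
$$|\mathrm{Ai}(\xi-\xi')-\mathrm{Ai}(\xi)|\le K\langle\xi\rangle^{1/4}\min(1,|\xi'|).$$
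By the Cauchy--Schwarz inequality, for $t\ge T_0$,
$$|z(t,x)|\le Kt^{-1/3}\Big(1+t^{-1/6}\|x\varphi\|\langle xt^{-1/3}\rangle^{1/4}\Big)\le Kt^{-1/3}\ve^{-1/4}\langle\ve x\rangle^{1/4}.$$
Since $a'$ decays exponentially,
\begin{equation}\label{dec2}
\|\av'z^3\|_{L^\infty}\le K\ve^{1/4}t^{-1},\qquad\int\av'|z|^5\le K\min\big(\ve^{5/4}t^{-1},\,\ve^{-5/4}t^{-5/3}\big).
\end{equation}

\smallskip\noindent{\bf Step 3. Conclusion.}
The last bound in \eqref{dec2} has integral $O(\ve^{5/4}|\log\ve|)$ over $[T_0,\infty)$. So \eqref{bal2} gives
$$\|z(t)\|^2=\ve D(0)+O(\ve^{6/5})\qquad\hbox{on }[T_0,T].$$
Together with \eqref{dec1} and \eqref{dec2}, this strictly improves all three inequalities in \eqref{boot}. They therefore hold for all $t\ge T_0$, and every interval is controlled. In view of \eqref{small}, the proof of Theorem \ref{T2} is complete. \qed

\begin{thebibliography}{99}
\bibitem{CM} S. Cuccagna and M. Maeda, \emph{On stabilization at a soliton for generalized Korteweg--De Vries pure power equation for any power $p\in(1,5)$}, arXiv:2502.05579.
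\bibitem{DS} S. I. Dejak and I. M. Sigal, \emph{Long-time dynamics of KdV solitary waves over a variable bottom}, Comm. Pure Appl. Math. \textbf{59} (2006), 869--905.
\bibitem{GPR} P. Germain, F. Pusateri and F. Rousset, \emph{Asymptotic stability of solitons for mKdV}, Adv. Math. \textbf{299} (2016), 272--330; arXiv:1503.09143.
\bibitem{Gr} R. Grimshaw, \emph{Slowly varying solitary waves. I. Korteweg--de Vries equation}, Proc. Roy. Soc. London Ser. A \textbf{368} (1979), 359--375.
\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Large time asymptotics of solutions to the generalized Korteweg--de Vries equation}, J. Funct. Anal. \textbf{159} (1998), 110--136.
\bibitem{H} J. Holmer, \emph{Dynamics of KdV solitons in the presence of a slowly varying potential}, Int. Math. Res. Not. (2011); arXiv:1001.1583.
\bibitem{KPST} T. Kappeler, P. Perry, M. Shubin and P. Topalov, \emph{The Miura map on the line}, Int. Math. Res. Not. (2005), 3091--3133.
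\bibitem{KM} V. I. Karpman and E. M. Maslov, \emph{Perturbation theory for solitons}, Soviet Phys. JETP \textbf{46} (1977).
\bibitem{Ka} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Adv. Math. Suppl. Stud. \textbf{8} (1983), 93--128.
\bibitem{KN} D. J. Kaup and A. C. Newell, \emph{Solitons as particles, oscillators, and in slowly changing media: a singular perturbation theory}, Proc. Roy. Soc. London Ser. A \textbf{361} (1978), 413--446.
\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle}, Comm. Pure Appl. Math. \textbf{46} (1993), 527--620.
\bibitem{Ma} Y. Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg--de Vries equations}, Amer. J. Math. \textbf{127} (2005), 1103--1140.
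\bibitem{MM} Y. Martel and F. Merle, \emph{Inelastic interaction of nearly equal solitons for the quartic gKdV equation}, Invent. Math. \textbf{183} (2011), 563--648.
\bibitem{Miz} T. Mizumachi, \emph{Large time asymptotics of solutions around solitary waves to the generalized Korteweg--de Vries equations}, SIAM J. Math. Anal. \textbf{32} (2001), 1050--1080.
\bibitem{Mu1} C. Mu\~noz, \emph{Soliton dynamics for generalized KdV equations in a slowly varying medium}, Anal. PDE \textbf{4} (2011), 573--638; arXiv:0912.4725.
\bibitem{Mu2} C. Mu\~noz, \emph{Dynamics of soliton-like solutions for slowly varying, generalized gKdV equations: refraction vs. reflection}, arXiv:1009.4905.
\bibitem{Mu3} C. Mu\~noz, \emph{Inelastic character of solitons of slowly varying gKdV equations}, arXiv:1107.5328.
\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.
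\bibitem{WH} R. W. S. Westdorp and H. J. Hupkes, \emph{Soliton amplification in the Korteweg--de Vries equation by multiplicative forcing}, arXiv:2404.01755.
\end{thebibliography}
\end{document}
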